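\documentclass{amsart}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{mathtools}
\usepackage{enumerate}
\usepackage{microtype}
\usepackage[utf8]{inputenc}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\bd}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\psh}{\mathcal{PSH}}
\newcommand{\suchthat}{\mathrel{;}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\re}{Re}
\DeclarePairedDelimiter\abs{\lvert}{\rvert}
\DeclarePairedDelimiter\set{\{}{\}}

\title{Maximal plurisubharmonic functions with tame boundary data}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Nilsson and Wikstr\"om on the
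Dirichlet problem with tame unbounded boundary data. One translation argument
shows both that the Perron--Bremermann envelope is continuous outside a
pluripolar set and that it is the smallest solution. Uniqueness, which needs a
growth restriction in one variable, is proved without restriction in several
variables.
\end{abstract}

\maketitle

\section{Introduction}

A tame function is, roughly speaking, one that becomes bounded above when an
arbitrarily small non-negative plurisuperharmonic function is subtracted from
it. The notion is due to Nilsson and Wikstr\"om~\cite{NW}, who modelled it on
the linear theory of Arsove and Leutwiler~\cite{AL}. Their main
result~\cite[Theorem~4.2]{NW} concerns a lower bounded, tame plurisuperharmonic
function $\phi$ on a bounded $B$-regular domain, continuous up to the boundary
as an extended real-valued function. It states that the Perron--Bremermann
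envelope $P\phi$ is continuous outside a pluripolar set and is the only maximal
plurisubharmonic function with the boundary values of~$\phi$. The purpose of
this note is to prove this from the first properties of plurisubharmonic
functions.

An example shows that the uniqueness statement must be read with some care.

\begin{example}\label{ex:disc}
On the unit disc, let $\phi(z) = \log(2/\abs{1-z})$. The harmonic function
$W(z) = \re\,(1-z)^{-1/2}$ satisfies $W(z) \ge (2\abs{1-z})^{-1/2}$, so
$\phi - \eps W$ is bounded above for every $\eps > 0$. Thus $\phi$ is tame, and
$P\phi = \phi$ since $\phi$ is harmonic. However,
\[
    v(z) = \phi(z) + \frac{1-\abs{z}^2}{\abs{1-z}^2}
\]
is also harmonic, and has the same limit as $\phi$ at every boundary point,
including the limit $+\infty$ at $z = 1$.
\end{example}

Taken literally, then, uniqueness is false when $n = 1$. The proof
in~\cite{NW} takes for granted that a competing solution satisfies
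$v \le \phi$. Later treatments make this part of the problem~\cite{N,DN}, or
restrict attention to quasibounded solutions~\cite{DLH}. We prove uniqueness
under the condition $v \le \phi$ in every dimension, and we show that the
condition is automatic when $n \ge 2$. Hence the theorem holds exactly as stated
in~\cite{NW} for $n \ge 2$, and with this necessary amendment for $n = 1$.

For finite continuous data, the Dirichlet problem was solved by
Bremermann~\cite{Br} in 1959, and in 1968 Walsh~\cite{Wa} proved that the
solution is continuous by comparing it with its own translates. The extension to
$B$-regular domains is due to Sibony~\cite{Si} and B\l{}ocki~\cite{Bl}. For tame
data, Nilsson and Wikstr\"om obtained continuity from Edwards' duality theorem
and the equality of two classes of Jensen measures~\cite{Wi}, and uniqueness
from the comparison principle. Nilsson~\cite{N} described tameness by means of a
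single strong majorant and located the discontinuities, again using~\cite{Wi};
he also treated the inhomogeneous equation by truncating the boundary data.
Closest to the present note is the work of Dieu, Long and Hieu~\cite{DLH} on
more general domains and data. They handle bounded obstacles by a perturbed form
of Walsh's argument, pass to unbounded ones with the Kat\v{e}tov--Tong insertion
lemma, and derive uniqueness from a separate comparison lemma.

These proofs all depend on a continuity or approximation theorem for the bounded
problem. We instead apply Walsh's argument once, directly, and to two different
functions. The outcome is that every solution $v$ satisfies
\[
    P\phi \le v_* \quad\text{outside a pluripolar set},
\]
where $v_*$ is the lower semicontinuous regularization of~$v$. For $v = P\phi$
this is continuity, and for general $v$ it says that $P\phi$ is the smallest
solution. We need no Jensen measures, no continuous approximants of $P\phi$, no
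Monge--Amp\`ere operator and no theorem on negligible sets.

Section~\ref{sec:tame} extracts what we need from the definition of tameness,
and Section~\ref{sec:comparison} contains two comparison lemmas. The theorem is
stated and proved in Section~\ref{sec:dirichlet}.

\section{Tame functions and their majorants}\label{sec:tame}

Throughout, $\Omega \subset \mathbb{C}^n$ is a bounded domain. Functions in
$\psh(\Omega)$ are not identically $-\infty$, and their negatives are called
plurisuperharmonic. For a function $f$ on $\Omega$, we write $f^*$ and $f_*$ for
its upper and lower semicontinuous regularizations on $\bar\Omega$, so that
$f_* \le f \le f^*$ on~$\Omega$. The basic properties of plurisubharmonic
functions that we use can be found in~\cite[Chapter~2]{K}.

Let $f \ge 0$ have a plurisuperharmonic majorant on $\Omega$, and for
$\lambda \ge 0$ put
\[
    R_\lambda f = \inf \set{ w \suchthat w \in -\psh(\Omega),\ w \ge (f-\lambda)^+ },
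    \qquad
    Sf = \Big( \lim_{\lambda\to\infty} (R_\lambda f)_* \Big)_* .
\]
Following~\cite{NW}, $f$ is called \emph{tame} if $Sf \equiv 0$. Adding a
constant to $f$ only shifts $\lambda$, so the definition extends to lower
bounded functions.

The summation in the next proof comes from~\cite[Theorem~3.2]{NW}, which builds
on~\cite{AL}. We sum integrals instead of values at a point, and so need no
information about the sets where the regularizations take effect.

\begin{lemma}\label{lemma:tame}
If $f \ge 0$ is tame, there are plurisuperharmonic functions $w_j \ge 0$ and
constants $\lambda_j$ such that $f \le w_j + \lambda_j$ on $\Omega$, and
$w_j \to 0$ outside a pluripolar set~$E$.
\end{lemma}

\begin{proof}
Fix a ball $B(a,3r) \Subset \Omega$. Since $Sf(a) = 0$, the definition of $S$
provides, for each $j$, a point $a_j \in B(a,r)$, a constant $\lambda_j$ and a
plurisuperharmonic $w_j \ge (f-\lambda_j)^+$ with $w_j(a_j) < 2^{-j}$. By the
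mean value inequality,
\[
    \int_{B(a,r)} w_j \le \int_{B(a_j,2r)} w_j \le 2^{-j} \vol B(0,2r).
\]
So $W = \sum_j w_j$ is not identically $+\infty$, and is therefore
plurisuperharmonic. Take $E = \set{W = +\infty}$.
\end{proof}

\section{Comparison of plurisubharmonic functions}\label{sec:comparison}

Recall that $v \in \psh(\Omega)$ is \emph{maximal} if the following holds for
every open $G \Subset \Omega$: whenever $u$ is upper semicontinuous on $\bar G$,
plurisubharmonic in $G$ and $u \le v$ on $\bd G$, we have $u \le v$ in~$G$.

The first lemma is the translation argument of Walsh~\cite{Wa}, applied to a
pair of functions. Its point is that the conclusion has $v_*$ in place of~$v$,
and that $v$ may be unbounded.

\begin{lemma}\label{lemma:walsh}
Let $u \in \psh(\Omega)$ be bounded above and let $v \in \psh(\Omega)$ be
maximal. If $u^* \le v_*$ and $v_* > -\infty$ on $\bd\Omega$, then $u \le v_*$
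on~$\Omega$.
\end{lemma}

\begin{proof}
Fix $\eps > 0$. There is a $\delta > 0$ such that
\begin{equation}\label{eq:translate}
    u(z+h) \le v(z) + \eps
    \qquad (z,\ z+h \in \Omega,\ \abs{h} < \delta)
\end{equation}
whenever $\dist(z,\bd\Omega) \le \delta$. Otherwise compactness would give a
point $p \in \bd\Omega$ with $u^*(p) \ge v_*(p) + \eps$, which the hypotheses
exclude whether $v_*(p)$ is finite or $+\infty$.

Let $G = \set{z \in \Omega \suchthat \dist(z,\bd\Omega) > \delta}$. For
$\abs{h} < \delta$, the function $u(\,\cdot + h) - \eps$ is plurisubharmonic
near $\bar G$ and is at most $v$ on~$\bd G$. Since $v$ is maximal,
\eqref{eq:translate} holds for $z \in G$ too. Thus $u(\zeta) \le v(z) + \eps$
for all $\zeta, z \in \Omega$ with $\abs{\zeta - z} < \delta$, and so
$u \le v_* + \eps$ on~$\Omega$.
\end{proof}

The second lemma serves only to remove the condition $v \le \phi$. It is a
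variant of the known fact that the minimum of two plurisubharmonic functions is
$1$-plurisubharmonic, and hence obeys the maximum principle when $n \ge 2$; see
Hunt--Murray~\cite{HM} and S\l{}odkowski~\cite{Sl}. For the product there is a
direct proof.

\begin{lemma}\label{lemma:product}
Let $n \ge 2$ and let $f, g \in \psh(\Omega)$ be non-negative. If $fg$ tends to
$0$ at every point of $\bd\Omega$, then $fg \equiv 0$.
\end{lemma}

\begin{proof}
Given $\eps > 0$, choose an open $G \Subset \Omega$ with $fg < \eps$ on
$\Omega \setminus G$. Convolving and adding $(1+\abs{z}^2)/k$, we get smooth,
positive, strictly plurisubharmonic functions $f_k \searrow f$ and
$g_k \searrow g$ near~$\bar G$. By compactness, we can fix $k$ with
$f_k g_k < \eps$ on~$\bd G$.

At any point of $G$ there is a vector $\xi \ne 0$ with $\partial f_k(\xi) = 0$,
because $n \ge 2$. Writing $L$ for the Levi form in the direction $\xi$, we have
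\[
    L(f_k g_k) = g_k\, Lf_k + f_k\, Lg_k
    + 2 \re \big( \partial f_k(\xi)\, \overline{\partial g_k(\xi)} \big)
    = g_k\, Lf_k + f_k\, Lg_k > 0 .
\]
So $f_k g_k$ has no local maximum in $G$, and $fg \le f_k g_k < \eps$ in $G$ as
well.
\end{proof}

\section{The Dirichlet problem with tame boundary data}\label{sec:dirichlet}

The domain $\Omega$ is \emph{$B$-regular} if every real-valued continuous
function on $\bd\Omega$ extends to a function in
$\psh(\Omega) \cap C(\bar\Omega)$. If $\phi^* = \phi_*$ on $\bar\Omega$, we also
write $\phi$ for this continuous extended real-valued function on~$\bar\Omega$.
The conditions $u^* \le \phi_*$ on $\bar\Omega$ and $u \le \phi$ on $\Omega$ are
then equivalent, so the Perron--Bremermann envelope of~\cite{NW} is
\[
    P\phi(z) = \sup \set{ u(z) \suchthat u \in \psh(\Omega),\ u \le \phi \text{ on } \Omega }.
\]
By a \emph{solution} we mean a maximal $v \in \psh(\Omega)$ such that
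\[
    \lim_{\Omega \ni z \to p} v(z) = \phi(p) \qquad\text{for every } p \in \bd\Omega,
\]
the value $+\infty$ being permitted.

\begin{theorem}\label{thm:main}
Let $\phi$ be a lower bounded, tame plurisuperharmonic function on a bounded
$B$-regular domain $\Omega \subset \mathbb{C}^n$, and suppose that
$\phi^* = \phi_*$ on~$\bar\Omega$. Then:
\begin{enumerate}[(1)]
    \item $P\phi$ is a solution.
    \item $P\phi$ is continuous at every point of $\Omega$ outside a pluripolar
    set.
    \item If $n \ge 2$, then $P\phi$ is the only solution. If $n = 1$, it is the
    smallest solution, and the only one that is majorized by~$\phi$.
\end{enumerate}
\end{theorem}

\begin{proof}
Adding a constant, we assume that $\phi \ge 0$. Put $U = P\phi$, so that
$0 \le U \le \phi$.

Part~(1) is the usual Perron argument; compare~\cite{NW}
and~\cite[Theorem~1.1]{DN}. At the centre of a ball $B \Subset \Omega$, every
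plurisubharmonic $u \le \phi$ is at most the mean of $\phi$ over~$B$. As $\phi$
is locally integrable, $U$ is locally bounded above, and $U^*$ is
plurisubharmonic. Since $U^* \le \phi^* = \phi$, we get $U = U^*$ on~$\Omega$.

Let $G$ and $u$ be as in the definition of maximality, with $u \le U$
on~$\bd G$. The maximum principle for $u - \phi$ gives $u \le \phi$ in~$G$. The
function equal to $\max\set{u,U}$ in $G$ and to $U$ elsewhere is thus a
plurisubharmonic minorant of $\phi$, so $u \le U$ in~$G$. Hence $U$ is maximal.

For $k \ge 1$, take $b_k \in \psh(\Omega) \cap C(\bar\Omega)$ equal to
$\min\set{\phi,k}$ on~$\bd\Omega$. The maximum principle for $b_k - \phi$ gives
$b_k \le \phi$, and hence $b_k \le U$. Therefore
$\min\set{\phi,k} \le U_* \le U^* \le \phi$ on $\bd\Omega$, and letting
$k \to \infty$ proves~(1).

Now let $v$ be any solution, and take $w_j$, $\lambda_j$ and $E$ from
Lemma~\ref{lemma:tame} with $f = \phi$. The plurisubharmonic function $U - w_j$
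is at most $\min\set{\phi,\lambda_j}$, and $v_* = \phi$ on~$\bd\Omega$. By
Lemma~\ref{lemma:walsh}, $U - w_j \le v_*$ on~$\Omega$. Letting $j \to \infty$,
we obtain
\begin{equation}\label{eq:key}
    U \le v_* \quad\text{on } \Omega \setminus E.
\end{equation}
The choice $v = U$ gives $U^* = U \le U_*$ on $\Omega \setminus E$, which
is~(2).

For general $v$, \eqref{eq:key} gives $U \le v$ almost everywhere, and thus
everywhere, both functions being plurisubharmonic. If $v \le \phi$, then also
$v \le U$ by the definition of~$U$, so $v = U$.

It remains to see that $v \le \phi$ when $n \ge 2$. For $c > 0$, consider the
plurisubharmonic functions
\[
    f = (v-\phi)^+, \qquad g = (c-\phi)^+ ,
\]
and let $p \in \bd\Omega$. If $\phi(p) < +\infty$, then $f \to 0$ at $p$, while
$g \le c$. If $\phi(p) = +\infty$, then $g = 0$ near~$p$. So $fg \equiv 0$ by
Lemma~\ref{lemma:product}. This means that $v \le \phi$ on $\set{\phi < c}$, and
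$c$ was arbitrary.
\end{proof}

\begin{remark}
By Example~\ref{ex:disc}, the restriction for $n = 1$ cannot be dropped. It
holds automatically if $\phi$ is finite on $\bd\Omega$, by the maximum principle
for $v - \phi$. It also holds if $v$ is quasibounded, that is, if upper bounded
plurisubharmonic functions $v_k$ increase to $v$ outside a pluripolar set. Indeed
$(v_k - \phi)^* \le 0$ on $\bd\Omega$, so $v_k \le \phi$ for each~$k$.

The proof also locates the possible discontinuities. Suppose that $W \ge 0$ is
plurisuperharmonic and that for each $j$ there is a constant $\lambda_j$ with
$\phi \le W/j + \lambda_j$, as is the case for a non-negative strong majorant in
the sense of~\cite{N}. Then we may take $w_j = W/j$, and $P\phi$ is continuous
at every point where $W$ is finite.
\end{remark}

\begin{thebibliography}{99}

\bibitem{AL}
M.~Arsove and H.~Leutwiler, \emph{Quasi-bounded and singular functions},
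Trans. Amer. Math. Soc. \textbf{189} (1974), 275--302.

\bibitem{Bl}
Z.~B\l{}ocki, \emph{The complex Monge--Amp\`ere operator in hyperconvex
domains}, Ann. Scuola Norm. Sup. Pisa Cl. Sci. (4) \textbf{23} (1996), 721--747.

\bibitem{Br}
H.~J. Bremermann, \emph{On a generalized Dirichlet problem for plurisubharmonic
functions and pseudo-convex domains. Characterization of \v{S}ilov boundaries},
Trans. Amer. Math. Soc. \textbf{91} (1959), 246--276.

\bibitem{DN}
H.~H. Dao and Q.~D. Nguyen, \emph{Complex Dirichlet problem with unbounded
boundary values}, arXiv:2610.00914.

\bibitem{DLH}
N.~Q. Dieu, T.~V. Long and T.~D. Hieu, \emph{Dirichlet problem for
plurisubharmonic functions on bounded quasi B-regular domains in
$\mathbb{C}^n$}, arXiv:2509.12063.

\bibitem{HM}
L.~R. Hunt and J.~J. Murray, \emph{$q$-plurisubharmonic functions and a
generalized Dirichlet problem}, Michigan Math. J. \textbf{25} (1978), 299--316.

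\bibitem{K}
M.~Klimek, \emph{Pluripotential theory}, Oxford University Press, 1991.

\bibitem{N}
M.~Nilsson, \emph{Continuity of envelopes of unbounded plurisubharmonic
functions}, Math. Z. \textbf{301} (2022); arXiv:2109.13625.

\bibitem{NW}
M.~Nilsson and F.~Wikstr\"om, \emph{Quasibounded plurisubharmonic functions},
Internat. J. Math. \textbf{32} (2021); arXiv:2005.09505. Our references are to
the arXiv text.

\bibitem{Si}
N.~Sibony, \emph{Une classe de domaines pseudoconvexes}, Duke Math. J.
\textbf{55} (1987), 299--319.

\bibitem{Sl}
Z.~S\l{}odkowski, \emph{The Bremermann--Dirichlet problem for
$q$-plurisubharmonic functions}, Ann. Scuola Norm. Sup. Pisa Cl. Sci. (4)
\textbf{11} (1984), 303--326.

\bibitem{Wa}
J.~B. Walsh, \emph{Continuity of envelopes of plurisubharmonic functions},
J. Math. Mech. \textbf{18} (1968), 143--148.

\bibitem{Wi}
F.~Wikstr\"om, \emph{Jensen measures and boundary values of plurisubharmonic
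functions}, Ark. Mat. \textbf{39} (2001), 181--200.

\end{thebibliography}

\end{document}
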